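\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Buffer-Aided Relaying with Adaptive Link Selection: Optimality by Counting Slots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a two-hop fading network whose half-duplex relay has an unlimited buffer and decides in every time slot whether to listen or to transmit. For fixed transmission rates, Zlatanov and Schober showed that the throughput is maximized by one of three coin flip policies, depending on the outage probabilities of the links. We give a short, self-contained proof of this theorem. The three policies are a single rule: list the channel states in a fixed order, cut the list at one point, and give the left part to the source and the right part to the relay. Counting slots shows that no policy can beat such a rule on both links at once. Hence, the cut that equalizes the two link rates is optimal, and the three cases merely record where this cut falls. The proof uses no Lagrange multipliers, no perturbation of the schedule, and no outside result on queues. It also gives a guarantee for finitely many time slots, and it carries over to mixed rate transmission with fixed powers.
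\end{abstract}

\section{Introduction}
A half-duplex relay that can store data need not alternate between reception and transmission. It can use whichever of its two links is currently good. Zlatanov, Schober, and Popovski \cite{ZSP} found the best way to do so when both transmitters adapt their rates. Zlatanov and Schober \cite{ZS} then solved the problem for fixed rates. Their main result \cite[Theorem 2]{ZS} gives an optimal policy and the maximum throughput in closed form. It underlies both the diversity gain of two and the delay constrained fixed rate protocols of \cite{ZS}.

\subsection{Background and Related Work}
The proof in \cite{ZS} has two stages. First, the schedule is perturbed to argue that an optimal policy can be found at the edge of absorption of the queue, where the queue may be ignored \cite[Appendix A]{ZS}. Second, the remaining problem is solved with a Lagrangian that has one multiplier for flow balance and one for each time slot. Three values of the first multiplier lead to three policies, each with its own balance equation, and a further argument shows that the cases do not overlap \cite[Appendix B]{ZS}.

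The theorem was extended to finite sets of rates in \cite{WZJS}. The two-stage approach reappears for relay selection in \cite{ZJS}, and for discrete rates with a direct link in \cite{KP}, where the optimality conditions of a relaxed problem are solved. Finite buffers are treated in \cite{ZCT} by dynamic programming, which leads to a threshold on the queue length. Standard tools offer a shorter route to the theorem: one may quote the rate stability theorem \cite[Theorem 2]{Neely}, derive three cut-set bounds, and check each policy against its own bound. This route still treats the three cases as three separate optimality problems.

Our ingredients are classical. Lemma \ref{lem:queue} is the rate stability theorem just mentioned, which we prove in a few lines by the usual last-empty-time argument, cf.~\cite{Loynes}. Ranking items and cutting the list once is the idea behind the Neyman--Pearson lemma \cite{NP} and the greedy solution of the fractional knapsack problem \cite{Dantzig}. Equating an increasing and a decreasing rate is the standard way to optimize a half-duplex time share, as for the benchmarks in \cite[Section II]{ZS}. The policies and their throughput formulas are due to \cite{ZS}. What we add is the observation that these policies form a one-parameter family whose optimality follows from one count.

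\subsection{Contributions}
\begin{itemize}
\item We prove \cite[Theorems 1 and 2]{ZS} in full, for arbitrary rates and outage probabilities and for temporally correlated fading. Optimality is established for all three cases at once, before any of their formulas is computed.
\item Our converse is a deterministic inequality for every number of time slots. It applies even to policies that know the future, and it bounds the loss over $N$ independent slots by $O(\sqrt N)$ bits.
\item We obtain the optimal mixed rate policy with fixed powers \cite[Theorem 7]{ZS} by the same method.
\end{itemize}
Power allocation and delay constraints are not considered here.

\subsection{Organization}
Section \ref{sec:model} describes the model. Section \ref{sec:fixed} contains the main theorem, Section \ref{sec:mixed} treats mixed rate transmission, and Section \ref{sec:concl} concludes the paper.

\section{System Model}\label{sec:model}
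The model is that of \cite{ZS}. A source with an unlimited supply of data reaches the destination only through a half-duplex decode-and-forward relay. The buffer of the relay is unlimited and initially empty.

\subsection{Channel Model}
The source and the relay use fixed rates $S_0>0$ and $R_0>0$. Let $O_S(i)=1$ if the source-relay link supports rate $S_0$ in slot $i$, and $O_S(i)=0$ if it is in outage. Define $O_R(i)$ likewise for the relay-destination link and rate $R_0$. The links are independent and stationary, with outage probabilities $P_S$ and $P_R$. We call $(O_S(i),O_R(i))$ the \emph{state} of slot $i$. A slot is \emph{active} if its state is not $(0,0)$.

Ergodicity enters only in the following form: almost surely, the fraction of slots in each state converges to the probability of that state. This holds whenever the pair of fading processes is ergodic.

\begin{remark}
The same property is used in \cite[Appendix B]{ZS} to evaluate the flow balance constraint, and it cannot be dropped. Let $S_0=R_0=1$, and let each link be usable in every second slot, with independent uniform phases. Each link is ergodic on its own, and Theorem \ref{thm:main} would give throughput $3/8$. When the phases agree, however, half of the slots are active and every bit needs two of them, so the throughput is at most $1/4$.
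\end{remark}

\subsection{Queue at the Relay}
A \emph{policy} is a sequence $d_i\in\{0,1\}$, where $d_i=0$ gives slot $i$ to the source and $d_i=1$ gives it to the relay. We place no restriction on how the $d_i$ are chosen. Let $c_i=R_0O_R(i)$ be the number of bits that the relay-destination link can carry in slot $i$. Over the first $N$ slots, the numbers of bits that arrive at the relay, that the relay is allowed to send, and that it actually delivers are
\begin{align}
A_N&=\sum_{i=1}^N(1-d_i)O_S(i)S_0,\qquad B_N=\sum_{i=1}^N d_ic_i,\nonumber\\
D_N&=\sum_{i=1}^N d_i\min\{c_i,Q(i-1)\},\label{eq:def}
\end{align}
respectively. Here, $Q(i)=A_i-D_i\ge0$ is the queue length after slot $i$, and $Q(0)=0$. Clearly,
\begin{equation}\label{eq:trivial}
D_N\le\min\{A_N,B_N\}.
\end{equation}

\subsection{Performance Metric}
The throughput is $\tau=\lim_{N\to\infty}D_N/N$. A policy is \emph{optimal} if, almost surely, its throughput exists and no policy has a larger value of $\limsup_{N\to\infty}D_N/N$.

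\section{Fixed Rate Transmission Without Delay Constraints}\label{sec:fixed}
In this section, we identify the common form of the optimal policies, prove two deterministic lemmas, and deduce the main theorem.

\subsection{Ordered Policies}
\begin{definition}
List the active states in the order
\[
(1,0),\quad(1,1),\quad(0,1).
\]
A policy is \emph{ordered} if one of them, the \emph{split state}, is such that all slots in earlier states go to the source and all slots in later states go to the relay. It is a \emph{coin policy} if, in addition, $d_i=\mathcal C_i$ in the split state. Here, the $\mathcal C_i\in\{0,1\}$ are independent coin flips, independent of the fading, with $\Pr\{\mathcal C_i=1\}=P_C$.
\end{definition}

The choice in state $(0,0)$ has no effect. Thus, there are three kinds of coin policies, whose values of $d_i$ are as follows:
\[
\begin{array}{c|ccc}
\text{split state}&(1,0)&(1,1)&(0,1)\\ \hline
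(1,0)&\mathcal C_i&1&1\\
(1,1)&0&\mathcal C_i&1\\
(0,1)&0&0&\mathcal C_i
\end{array}
\]
These are exactly the three policies of \cite[Theorem 2]{ZS}.

\subsection{Throughput Maximization}
The first lemma removes the queue from the problem.

\begin{lemma}\label{lem:queue}
If $A_N/N\to a$ and $B_N/N\to b$ with $a\le b<\infty$, then $Q(N)/N\to0$ and $D_N/N\to a$.
\end{lemma}
\begin{proof}
Let $k\in\{0,\dots,N\}$ be the last index with $Q(k)=0$. A slot in which the relay sends less than it is allowed to ends with an empty buffer, so none of the slots $k+1,\dots,N$ is of this kind. With $e_j=A_j-B_j-(a-b)j$, we get
\begin{align}
Q(N)&=(A_N-A_k)-(B_N-B_k)\nonumber\\
&=(a-b)(N-k)+e_N-e_k\le2\max_{j\le N}|e_j|.\label{eq:queue}
\end{align}
The right side is $o(N)$ because $e_j=o(j)$. Finally, $D_N=A_N-Q(N)$.
\end{proof}

The second lemma is the entire converse. Among the first $N$ slots, let $L$ be the number of active slots, and let $N_S$ and $N_R$ be the numbers of slots with $O_S(i)=1$ and $O_R(i)=1$, respectively. Stars mark quantities that belong to a policy $d^*$.

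\begin{lemma}\label{lem:count}
A policy that gives $n$ of the $L$ active slots to the source satisfies
\begin{equation}\label{eq:count}
A_N\le S_0\min\{n,N_S\},\quad B_N\le R_0\min\{L-n,N_R\}.
\end{equation}
An ordered policy $d^*$ attains both bounds. Consequently, every policy satisfies
\begin{equation}\label{eq:converse}
D_N\le\max\{A_N^*,B_N^*\}.
\end{equation}
\end{lemma}
\begin{proof}
A node can transmit only in active slots that are given to it and in which its link is usable. This is (\ref{eq:count}). An ordered policy gives a node an active slot that it cannot use only if it also gives that node every slot that it can use. Hence, both bounds are attained. If $n\le n^*$, then $D_N\le A_N\le A_N^*$. If $n>n^*$, then $D_N\le B_N\le B_N^*$.
\end{proof}

Together, the lemmas show that \emph{any ordered policy for which $A_N^*/N$ and $B_N^*/N$ have the same limit is optimal}. It remains to find one.

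\begin{theorem}[Zlatanov and Schober {\cite[Theorems 1 and 2]{ZS}}]\label{thm:main}
For any $S_0,R_0>0$ and $P_S,P_R\in[0,1]$, exactly one of the following cases applies. In that case, the stated coin policy is optimal and has throughput $\tau^*$.

\noindent\textbf{Case 1:} If
\[
P_S\le\frac{S_0}{S_0+R_0(1-P_R)}\ \text{ and }\ P_R\le\frac{R_0}{R_0+S_0(1-P_S)},
\]
the split state is $(1,1)$, and
\begin{align}
P_C&=\frac{S_0(1-P_S)-R_0P_S(1-P_R)}{(S_0+R_0)(1-P_S)(1-P_R)},\nonumber\\
\tau^*&=\frac{S_0R_0}{S_0+R_0}(1-P_SP_R).\label{eq:c1}
\end{align}
(For $P_S=P_R=1$, any $P_C$ may be used.)

\noindent\textbf{Case 2:} If $P_R>R_0/(R_0+S_0(1-P_S))$, the split state is $(1,0)$, and
\begin{equation}\label{eq:c2}
P_C=1-\frac{R_0(1-P_R)}{S_0(1-P_S)P_R},\quad \tau^*=R_0(1-P_R).
\end{equation}

\noindent\textbf{Case 3:} If $P_S>S_0/(S_0+R_0(1-P_R))$, the split state is $(0,1)$, and
\begin{equation}\label{eq:c3}
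P_C=\frac{S_0(1-P_S)}{R_0P_S(1-P_R)},\quad \tau^*=S_0(1-P_S).
\end{equation}
In every case, the policy is balanced and its queue is non-absorbing, i.e., almost surely $A_N^*/N\to\tau^*$, $B_N^*/N\to\tau^*$, and $Q^*(N)/N\to0$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\begin{remark}
The other assertions of \cite[Theorem 1]{ZS} are immediate. By Lemma \ref{lem:queue}, the throughput of every balanced policy is the common limit of $A_N/N$ and $B_N/N$. Such a policy is at the edge of absorption: since $Q(N)\ge A_N-B_N$ by (\ref{eq:trivial}), any increase of the arrival rate makes the queue grow linearly.
\end{remark}

\begin{remark}
Case 1 applies when $P_S$ and $P_R$ are small. By (\ref{eq:c1}), the fraction of the throughput lost to outages is then $P_SP_R$. In Rayleigh fading, both factors decay like the inverse of the signal-to-noise ratio (SNR), which gives the diversity gain of two found in \cite{ZS}.
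\end{remark}

Since (\ref{eq:converse}) holds for every $N$, we can also bound the transient loss, which is neglected in \cite{ZS}.

\begin{corollary}\label{cor:finite}
If the states are independent over time, the policy of Theorem \ref{thm:main} satisfies
\[
E\Big\{\max_{d_1,\dots,d_N}D_N-D_N^*\Big\}\le4\sqrt{(S_0+R_0)\tau^*N}.
\]
\end{corollary}
\begin{proof}
Let $e_j=A_j^*-B_j^*$. By (\ref{eq:queue}) with $a=b$, we have $D_N^*=B_N^*+e_k$ for some $k\le N$. By (\ref{eq:converse}), $D_N\le B_N^*+|e_N|$. The loss is therefore at most $2\max_{j\le N}|e_j|$. The increments of $e_j$ are independent. They equal $S_0$ with probability $\tau^*/S_0$, $-R_0$ with probability $\tau^*/R_0$, and zero otherwise. Thus, they have mean zero and variance $(S_0+R_0)\tau^*$. Doob's inequality $E\{\max_{j\le N}e_j^2\}\le4E\{e_N^2\}$ and the Cauchy--Schwarz inequality give the claim.
\end{proof}

\section{Mixed Rate Transmission}\label{sec:mixed}
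Now let the relay adapt its rate, so that (\ref{eq:def}) holds with $c_i=\log_2(1+r(i))$, where $r(i)$ is the SNR of the relay-destination link. We assume that $r(i)$ has a density, that $\bar c=E\{c_i\}<\infty$, and that the two independent fading processes form a stationary ergodic pair.

The source gains $S_0$ bits from every slot that it can use, so it should take those slots that are worth least to the relay. For $\rho\in[0,\infty]$, let $d^\rho$ give slot $i$ to the source if and only if $O_S(i)=1$ and $c_i<\rho S_0$. By the ergodic theorem, $A_N/N$ and $B_N/N$ then converge almost surely to
\begin{align*}
\alpha(\rho)&=S_0(1-P_S)\Pr\{c_i<\rho S_0\},\\
\beta(\rho)&=P_S\bar c+(1-P_S)E\{c_i\mathbf 1_{\{c_i\ge\rho S_0\}}\}.
\end{align*}

\begin{theorem}[Zlatanov and Schober {\cite[Theorem 7]{ZS}}]\label{thm:mixed}
\mbox{}

\noindent\textbf{Case 1:} If $P_S\le S_0/(S_0+\bar c)$, then $\alpha(\rho)=\beta(\rho)$ for some $\rho\in[0,\infty]$. For any such $\rho$, the policy $d^\rho$ is optimal and has throughput $\alpha(\rho)$.

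\noindent\textbf{Case 2:} Otherwise, the policy $d_i=1-O_S(i)$ is optimal and has throughput $S_0(1-P_S)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:mixed}.
\end{proof}

\section{Conclusions}\label{sec:concl}
The optimality of the Zlatanov--Schober policies rests on two facts. No policy beats an ordered policy on both links, and a policy whose two link rates agree loses only $o(N)$ bits to an empty buffer. The three cases of fixed rate transmission, their boundaries, and their coin flip probabilities all describe the point at which two piecewise linear functions meet.

\appendix

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
\emph{Optimality.} Put
\[
t_1=(1-P_S)P_R,\quad t_2=1-P_S,\quad w=1-P_SP_R.
\]
Represent the active states, in their order, by consecutive intervals whose lengths are their probabilities:
\[
\underbrace{[0,t_1]}_{(1,0)}\qquad\underbrace{[t_1,t_2]}_{(1,1)}\qquad\underbrace{[t_2,w]}_{(0,1)}.
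\]
A point $t\in[0,w]$ defines a coin policy $d^*$. Its split state is one whose interval contains $t$, and $P_C$ is the fraction of that interval to the right of $t$ (arbitrary if the interval has length zero). The state frequencies converge, and the strong law of large numbers applies to the coins in the split state. Hence, almost surely, $n^*/N\to t$ and $L/N\to w$. Equality in (\ref{eq:count}) now gives
\begin{align*}
A_N^*/N&\to a(t)=S_0\min\{t,1-P_S\},\\
B_N^*/N&\to b(t)=R_0\min\{w-t,1-P_R\}.
\end{align*}
The function $a$ rises linearly from zero on $[0,t_2]$ and is then constant. Since $w-t_1=1-P_R$, the function $b$ is constant on $[0,t_1]$ and then falls linearly to zero. As $t_1\le t_2$, the continuous function $a-b$ is strictly increasing, and it has exactly one zero $t^*\in[0,w]$.

Take $t=t^*$ and $\tau^*=a(t^*)=b(t^*)$. By Lemma \ref{lem:queue}, $Q^*(N)/N\to0$ and $D_N^*/N\to\tau^*$. By (\ref{eq:converse}), every policy has $\limsup D_N/N\le\tau^*$. Thus, $d^*$ is optimal.

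\emph{The formulas.} We only have to locate $t^*$. Since $a-b$ is strictly increasing,
\begin{align*}
t^*<t_1&\iff S_0(1-P_S)P_R>R_0(1-P_R),\\
t^*>t_2&\iff S_0(1-P_S)<R_0P_S(1-P_R),
\end{align*}
where the right sides are $a(t_1)>b(t_1)$ and $a(t_2)<b(t_2)$. These are the conditions of Cases 2 and 3, so Case 1 is $t_1\le t^*\le t_2$. In particular, exactly one case applies. On the corresponding interval, the equation $\tau^*=a(t^*)=b(t^*)$ and the definition of $P_C$ read
\begin{align*}
&\text{Case 1:}&\tau^*&=S_0t^*=R_0(w-t^*),&P_C&=\tfrac{t_2-t^*}{t_2-t_1};\\
&\text{Case 2:}&\tau^*&=S_0t^*=R_0(1-P_R),&P_C&=\tfrac{t_1-t^*}{t_1};\\
&\text{Case 3:}&\tau^*&=S_0(1-P_S)=R_0(w-t^*),&P_C&=\tfrac{w-t^*}{w-t_2}.
\end{align*}
Solving for $t^*$ gives (\ref{eq:c1})--(\ref{eq:c3}). A denominator can vanish only in Case 1, and only if $P_S=1$ or $P_R=1$. The conditions of that case then force $P_S=P_R=1$. \qed

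\subsection{Proof of Theorem \ref{thm:mixed}}\label{app:mixed}
Inequality (\ref{eq:trivial}) and Lemma \ref{lem:queue} hold for arbitrary $c_i\ge0$. We check that (\ref{eq:converse}) also holds for $d^*=d^\rho$. Among the slots $i\le N$ with $O_S(i)=1$, let $I$ and $I^*$ be the sets that a policy $d$ and the policy $d^*$ give to the source. If $|I|\le|I^*|$, then $D_N\le A_N\le A_N^*$. Otherwise, $I$ has more elements than $I^*$, while $I^*$ consists of the slots with the smallest $c_i$. Therefore,
\[
D_N\le B_N\le\sum_{i\le N}c_i-\sum_{i\in I}c_i\le\sum_{i\le N}c_i-\sum_{i\in I^*}c_i=B_N^*.
\]

Since $c_i$ has no atoms and a finite mean, $\alpha$ and $\beta$ are continuous on $[0,\infty]$. We have $\alpha(0)=0\le\beta(0)$, and the condition of Case 1 is $\alpha(\infty)\ge\beta(\infty)$. In that case, $\alpha(\rho)=\beta(\rho)$ has a solution, and Lemma \ref{lem:queue} and (\ref{eq:converse}) show that $d^\rho$ is optimal with throughput $\alpha(\rho)$.

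In Case 2, $\alpha(\infty)<\beta(\infty)$. By Lemma \ref{lem:queue}, the policy $d^\infty$, which is $d_i=1-O_S(i)$, has throughput $\alpha(\infty)=S_0(1-P_S)$. No policy does better, because $D_N\le A_N\le S_0N_S$. \qed

\begin{thebibliography}{10}

\bibitem{ZSP}
N.~Zlatanov, R.~Schober, and P.~Popovski, ``Buffer-aided relaying with adaptive link selection,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~31, no.~8, 2013. arXiv:1202.5349.

\bibitem{ZS}
N.~Zlatanov and R.~Schober, ``Buffer-aided relaying with adaptive link selection---Fixed and mixed rate transmission,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp.~2816--2840, 2013. arXiv:1207.4763.

\bibitem{WZJS}
W.~Wicke, N.~Zlatanov, V.~Jamali, and R.~Schober, ``Buffer-aided relaying with discrete transmission rates for the two-hop half-duplex relay network,'' \emph{IEEE Trans. Wireless Commun.}, vol.~16, no.~2, pp.~967--981, 2017.

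\bibitem{ZJS}
N.~Zlatanov, V.~Jamali, and R.~Schober, ``Achievable rates for the fading half-duplex single relay selection network using buffer-aided relaying,'' arXiv:1504.02242, 2015.

\bibitem{KP}
B.~Kumar and S.~Prakriya, ``Framework for discrete rate transmission in buffer-aided underlay CRN with direct path,'' arXiv:1809.00839, 2018.

\bibitem{ZCT}
B.~Zhou, Y.~Cui, and M.~Tao, ``Stochastic throughput optimization for two-hop systems with finite relay buffers,'' arXiv:1408.3458, 2014.

\bibitem{Neely}
M.~J. Neely, ``Stability and capacity regions for discrete time queueing networks,'' arXiv:1003.3396, 2010.

\bibitem{Loynes}
R.~M. Loynes, ``The stability of a queue with non-independent inter-arrival and service times,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~58, no.~3, pp.~497--520, 1962.

\bibitem{NP}
J.~Neyman and E.~S. Pearson, ``On the problem of the most efficient tests of statistical hypotheses,'' \emph{Philos. Trans. Roy. Soc. London A}, vol.~231, pp.~289--337, 1933.

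\bibitem{Dantzig}
G.~B. Dantzig, ``Discrete-variable extremum problems,'' \emph{Oper. Res.}, vol.~5, no.~2, pp.~266--288, 1957.

\end{thebibliography}

\end{document}
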